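# Compact composition operators on Hardy and Bergman spaces of Dirichlet series: all symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouroupis and Perfekt characterized the compact composition operators of characteristic zero on Bergman spaces of Dirichlet series. We sharpen their theorem to an exact formula for the essential norm. We also remove the restriction on the characteristic, so that compactness is characterized for every bounded composition operator on these spaces and on the Hardy space. We then classify the compact operators with affine symbols and answer two questions of Bayart in the negative.

## 1. Introduction

Fix $a\ge0$ and put $r=1+a$. The space $\mathcal D_{-a}$ consists of the series $f(s)=\sum f_nn^{-s}$ with
$$\|f\|_{-a}^2=|f_1|^2+\sum_{n\ge2}|f_n|^2(\log n)^{-a}<\infty .$$
For $a=0$ this is the Hardy space $\mathcal H^2$, whose norm we denote by $\|f\|$. Write $\mathbb C_\theta=\{\Re s>\theta\}$.

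The operator $C_\psi f=f\circ\psi$ is bounded exactly when
$$\psi(s)=cs+\varphi(s),\qquad \varphi(s)=\sum b_nn^{-s},$$
where the *characteristic* $c$ is a nonnegative integer, $\varphi$ converges uniformly on each $\mathbb C_\varepsilon$ with $\varepsilon>0$, and on $\mathbb C_0$ one has $\Re\varphi>1/2$ if $c=0$ and $\Re\varphi\ge0$ if $c\ge1$ [GH, Ba, BaB]. We call such functions *symbols*.

Let $\mathbb T^\infty$ be the group of completely multiplicative unimodular functions $\chi$, with Haar probability measure $d\chi$. Put $f_\chi(s)=\sum f_n\chi(n)n^{-s}$, $f^*(\chi)=f_\chi(0)$ and $\psi_\chi=cs+\varphi_\chi$. Counting solutions in $\mathbb C_0$ with multiplicity, define
$$M_r(w)=\lim_{\delta\downarrow0}\lim_{T\to\infty}\frac\pi T\sum_{\substack{\varphi(s)=w\\ \Re s>\delta,\ |\Im s|<T}}(\Re s)^r\qquad(c=0,\ w\ne b_1),$$
$$N_r(\chi,w)=\sum_{\psi_\chi(s)=w}(\Re s)^r\qquad(c\ge1).$$

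### Previous results

For $c=0$, compactness is equivalent to $M_r(w)=o((\Re w-\frac12)^r)$ as $\Re w\downarrow\frac12$. This is due to Brevig and Perfekt [BP1] for $a=0$. For $a>0$ it is the main theorem of Kouroupis and Perfekt [KP, Theorem 1.3].

For $c\ge1$ the characterization is recorded as an open problem in [K]. The best results known to me are the following.

* On $\mathcal H^2$, Bayart [B2] proved that the condition
$$N_1(1,w)=o(\Re w)\qquad(\Re w\downarrow0)\tag{H}$$
is sufficient. It is necessary if $\varphi$ involves one prime [BP2], or if $\varphi$ involves finitely many primes and $\psi$ is finitely valent [Ba].
* On $\mathcal H^2$, Kouroupis [K] proved that $\int N_1(\chi,\sigma)\,d\chi=o(\sigma)$ is necessary. An example of Bayart in [K] shows that it is not sufficient.
* If $\varphi$ is a Dirichlet polynomial, compactness on $\mathcal H^2$ is equivalent to $\inf_{\mathbb C_0}\Re\varphi>0$ [BB].
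* For $a>0$, the condition
$$\Re\psi(s)/\Re s\to\infty\qquad(\Re s\downarrow0)\tag{B}$$
is sufficient, and it is necessary if $\varphi$ involves finitely many primes [Ba, B2].

Bayart [B2, §3] asked whether (B) is always necessary, and whether (H) is necessary when $\varphi$ involves finitely many primes.

### New results

The first theorem is the analogue of Shapiro's formula in the disc [S].

**Theorem 1.** *If $c=0$, the essential norm of $C_\varphi$ on $\mathcal D_{-a}$ satisfies*
$$\|C_\varphi\|_e^2=\limsup_{\Re w\downarrow1/2}\frac{M_r(w)}{(\Re w-\frac12)^r}.$$

Let $\mathcal P_L$ be the space of Dirichlet polynomials supported on $n\le e^L$. For $c\ge1$ put
$$\mathcal M(\sigma,L)=\max_{P\in\mathcal P_L,\ \|P\|=1}\int|P^*(\chi^c)|^2N_r(\chi,\sigma)\,d\chi .$$
This is the norm of a finite multiplicative Toeplitz matrix formed from the Fourier coefficients of the counting function. It lies between the mean of $N_r(\cdot,\sigma)$, used by Kouroupis, and its supremum, used by Bayart.

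**Theorem 2.** *If $c\ge1$, then $C_\psi$ is compact on $\mathcal D_{-a}$ if and only if, for every $K>0$,*
$$\mathcal M(\sigma,K/\sigma)=o(\sigma^r)\qquad(\sigma\downarrow0).\tag{1}$$

**Corollary 3.** *Suppose that $c\ge1$ and $\varphi$ involves only $d$ primes, so that $N_r(\cdot,\sigma)$ is a function on $\mathbb T^d$. Then $C_\psi$ is compact on $\mathcal D_{-a}$ if and only if*
$$A(\sigma):=\sup_Q\frac1{|Q|}\int_QN_r(\chi,\sigma)\,d\chi=o(\sigma^r),$$
*where $Q$ runs over the cubes of side $\sigma$ in $\mathbb T^d$.*

For $c=1$, compactness on the Bergman spaces can be read directly from the coefficients. Let
$$\lambda(L)=\min_{P\in\mathcal P_L,\ \|P\|=1}\int|P^*(\chi)|^2\,\Re\varphi_\chi(1/L)\,d\chi .$$
This is the least eigenvalue of the Hermitian part of the matrix $\big(1_{n\mid m}\,b_{m/n}(m/n)^{-1/L}\big)_{m,n\le e^L}$.

**Theorem 4.** *Let $c=1$. Assume that $a>0$, or that $a=0$ and $\varphi'$ is bounded on $\mathbb C_0$. Then $C_\psi$ is compact on $\mathcal D_{-a}$ if and only if $L\lambda(L)\to\infty$ as $L\to\infty$.*

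**Theorem 5.** *Let $\psi(s)=cs+\sum_p\beta_p(1-p^{-s})$, where $p$ runs over the primes, $\beta_p\ge0$ and $\sum\beta_p<\infty$. The following hold on $\mathcal D_{-a}$ for every $a\geq 0$.*

*(a) If $c\ge2$, then $C_\psi$ is compact if and only if infinitely many $\beta_p$ are nonzero.*

*(b) If $c=1$, then $C_\psi$ is compact if and only if $\sum\beta_p\log p=\infty$ or*
$$S(L):=\frac1L\sum_p\min\big\{L^2\beta_p,\ (L^2\beta_p\log^2p)^{1/3}\big\}\to\infty\qquad(L\to\infty).$$

*In particular, for $\alpha>1$ the symbol $s+\sum_pp^{-\alpha}(1-p^{-s})$ gives a compact operator exactly when $\alpha<2$.*

These last symbols are analytic at $0$ and fix $0$. Hence (B) is not necessary for compactness. Bayart's other question also has a negative answer, so the averaging in Corollary 3 cannot be dropped.

**Theorem 6.** *There is a symbol with $c=1$, involving only the primes $2$ and $3$, for which $C_\psi$ is compact on $\mathcal H^2$ and (H) fails.*

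## 2. Preliminaries

Put $\gamma=2^{1+r}/\Gamma(1+r)$, so that
$$\gamma\int_0^\infty x^re^{-2xy}\,dx=y^{-1-r}.\tag{2}$$
The essential norm of an operator on $\mathcal D_{-a}$ is the limit, as $n_0\to\infty$, of its norm on polynomials supported on $n\ge n_0$. We also use Bohr's theorem: a somewhere convergent Dirichlet series with a bounded analytic extension to $\mathbb C_\theta$ converges uniformly on each $\mathbb C_{\theta+\varepsilon}$.

**Lemma 7.** *Let $h$ be nonconstant and holomorphic on $\mathbb C_0$, and let $g\ge0$ be continuous and subharmonic there. Let $U\subset\mathbb C$ be open, and suppose that $h^{-1}(F)\cap\operatorname{supp}g$ is compact for every compact $F\subset U$. Then*
$$V(w)=\Big(\sum_{h(s)=w}g(s)^r\Big)^{1/r}$$
*is continuous and subharmonic on $U$.*

*Proof.* Continuity follows from Rouché's theorem. Off a discrete set, $V$ is locally the $\ell^r$ norm of finitely many nonnegative subharmonic functions $g(s_j(w))$, where the $s_j$ are inverse branches of $h$. Such a norm is subharmonic. Isolated points are removable for continuous subharmonic functions. ∎

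## 3. Proof of Theorem 1

We may assume that $\varphi$ is nonconstant. Let $\ell$ be the upper limit in the theorem. We use three results of [KP, Theorem 1.2, §5.3 and Lemma 5.1]:
$$\|C_\varphi f\|_{-a}^2=|f(b_1)|^2+\frac\gamma{2\pi}\int_{\mathbb C_{1/2}}|f'|^2M_r\,dA,\tag{3}$$
$$M_r(\tfrac12+x+it)\le Cx^r/(1+t^2)\quad\text{for small }x>0,\tag{4}$$
$$\sum_{n\ge2}(\log n)^bn^{-1-u}=\Gamma(1+b)u^{-1-b}+O(1)\quad(b\ge0,\ \Re u>0,\ u\to0).\tag{5}$$

**Upper bound.** Let $\ell'>\ell$. By (4), we can choose $x_0$ small and $T$ large so that
$$M_r(\tfrac12+x+it)\le\ell'x^r/(1+t^2/T^2)\qquad(0<x<x_0).$$
We use a Schur test, as in [Br]. For finitely supported $(d_n)$,
$$\int_{\mathbb R}\Big|\sum d_nn^{-1/2-it}\Big|^2\frac{dt}{1+t^2/T^2}
=\pi T\sum_{m,n}\frac{d_m\overline{d_n}}{\sqrt{mn}}e^{-T|\log(m/n)|}
\le\sum_n|d_n|^2\sum_m\frac{\pi T}me^{-T|\log(m/n)|}.$$
The last inner sum is a Riemann sum, and it tends to $2\pi$ as $n\to\infty$.

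Let $f$ be a polynomial supported on $n\ge n_0$ with $\|f\|_{-a}=1$. By the above and (2), the strip $0<x<x_0$ contributes at most $\ell'+o(1)$ to (3) as $n_0\to\infty$. By Cauchy–Schwarz, $f(b_1)=o(1)$ and $|f'(w)|\le o(1)|2^{-w}|$ uniformly for $\Re w\ge\frac12+x_0$. Moreover $\int|2^{-w}|^2M_r\,dA<\infty$ by (3). Hence $\|C_\varphi\|_e^2\le\ell'$.

**A submean inequality for the $r$-th root.** We claim that
$$M_r(\Phi(0))^{1/r}\le\frac1\pi\int_{\mathbb D}M_r(\Phi(\zeta))^{1/r}\,dA(\zeta)\tag{6}$$
whenever $\Phi$ is holomorphic near $\overline{\mathbb D}$ with values in $\mathbb C_{1/2}\setminus\{b_1\}$.

Fix $\delta>0$, and let $w$ range over a compact set not containing $b_1$. Then $|\varphi-w|$ is bounded above on $\mathbb C_{\delta/2}$ and bounded below on a remote half-plane. So the solutions of $\varphi(s)=w$ have bounded real parts. By Jensen's formula, their number in $\{\Re s\ge\delta,\ |\Im s-t|\le1\}$ is bounded uniformly in $t$ and $w$.

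For each $x>0$, the solutions with $\Re s>x$ have a density, by a theorem of Jessen and Tornehave (see [KP, Theorem 1.1]). Integrating against $r(x-\delta)^{r-1}dx$ over $x>\delta$ shows that
$$M^\delta(w)=\lim_{T\to\infty}\frac\pi T\sum_{\varphi(s)=w,\ |\Im s|<T}(\Re s-\delta)_+^r$$
exists. Since $\Re s-\delta\ge(1-\delta/x)\Re s$ when $\Re s>x>\delta$, we have $M^\delta\uparrow M_r$ as $\delta\downarrow0$.

Define
$$g_T(s)=T\sinh\Big(\frac{\Re s-\delta}T\Big)\cos\Big(\frac{\Im s}T\Big)$$
on the half-strip $\Re s>\delta$, $|\Im s|<\pi T/2$, and put $g_T=0$ elsewhere. This function is continuous and subharmonic. Partial summation in $|\Im s|$ gives
$$\frac\pi T\sum_{\varphi(s)=w}g_T(s)^r\to M^\delta(w)\int_0^{\pi/2}\cos^ry\,dy\qquad(T\to\infty),$$
and the left side is bounded locally uniformly in $w\neq b_1$. By Lemma 7, its $r$-th root satisfies (6). Letting $T\to\infty$ and then $\delta\downarrow0$ proves the claim.

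**Lower bound.** Choose $w_k=\frac12+x_k+it_k$ with $x_k\to0$ and $M_r(w_k)/x_k^r\to\ell$. Put
$$V_k(z)=x_k^{-1}M_r(\tfrac12+it_k+x_kz)^{1/r}.$$
For $0<\rho<1$, let $\Delta_\rho$ be the image of $\mathbb D$ under $z(\zeta)=(1+\rho\zeta)/(1-\rho\zeta)$. By the definition of $\ell$, there are $\varepsilon_k\to0$ such that $(\ell^{1/r}+\varepsilon_k)\Re z-V_k(z)\ge0$ on $\Delta_\rho$. By (6), the mean of this difference in the variable $\zeta$ is at most $\ell^{1/r}+\varepsilon_k-V_k(1)$, which tends to $0$. Thus $V_k^r\to\ell(\Re z)^r$ boundedly and in measure on each $\Delta_\rho$.

Let $F_k(s)=x_k^{r/2}\sum_{n\ge2}(\log n)^an^{-\overline{w_k}-s}$. By (5), $\|F_k\|_{-a}^2\to2^{-r}\Gamma(r)$. Each coefficient tends to $0$, so $F_k\to0$ weakly. Apply (3) and (5) on $\Delta_\rho$, and then let $\rho\uparrow1$. This gives
$$\liminf_k\|C_\varphi F_k\|_{-a}^2\ge\ell\,\frac\gamma{2\pi}\int_{\mathbb C_0}\frac{\Gamma(1+r)^2(\Re z)^r}{|1+z|^{2+2r}}\,dA(z)=\ell\,2^{-r}\Gamma(r).$$
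The equality follows from (2) and Plancherel's theorem, since $\Gamma(1+r)(1+z)^{-1-r}$ is the Laplace transform of $y^re^{-y}$. Hence $\|C_\varphi\|_e^2\ge\ell$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

From now on $c\ge1$. By [GH], $C_\psi$ is a contraction on $\mathcal H^2$ and $(C_\psi f)_\chi=f_{\chi^c}\circ\psi_\chi$. The map $\chi\mapsto\chi^c$ preserves Haar measure.

### The counting function

By Hurwitz's theorem, $N_r$ is lower semicontinuous, hence measurable. With $e_t(n)=n^{-it}$ we have
$$\psi_{\chi e_t}(s)=\psi_\chi(s+it)-ict,\qquad N_r(\chi,w+ict)=N_r(\chi e_t,w).\tag{7}$$

For $x>0$ with $\psi_\chi(x)\ne w$, Littlewood's inequality in the half-plane reads
$$\sum_{\psi_\chi(s)=w}\log\Big|\frac{x+\bar s}{x-s}\Big|\le\log\Big|\frac{\psi_\chi(x)+\bar w}{\psi_\chi(x)-w}\Big|.$$
Using $1-y^{-2}\le2\log y\le y^2-1$, we obtain
$$\sum_{\psi_\chi(s)=w}\frac{x\,\Re s}{|x+\bar s|^2}\le\frac{\Re\psi_\chi(x)\,\Re w}{|\psi_\chi(x)-w|^2}.\tag{8}$$
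Multiplying by $x$ and letting $x\to\infty$ gives Bayart's bound $N_1\le\Re w/c$ [B1]. Hence
$$N_r(\chi,w)\le N_1(\chi,w)^r\le(\Re w)^r.\tag{9}$$

Since $\varphi_\chi$ is bounded on $\overline{\mathbb C_\delta}$, Lemma 7 applies with $h=\psi_\chi$ and $g=(\Re s-\delta)_+$. Taking $r$-th powers and letting $\delta\downarrow0$, we see that $N_r(\chi,\cdot)$ satisfies the submean inequality on discs in $\mathbb C_0$.

**Lemma 8.** *For every Dirichlet polynomial $f$ with $f_1=0$,*
$$\|C_\psi f\|_{-a}^2=c\gamma\int_0^\infty\!\!\int|f'_{\chi^c}(x)|^2N_r(\chi,x)\,d\chi\,dx .$$

*Proof.* We unfold the integral; a similar device appears in [K]. By Parseval's identity and (2), the left side equals
$$\gamma\int_0^\infty\!\!\int|(C_\psi f)'_\chi(x)|^2x^r\,d\chi\,dx.$$
Insert the factor $1=c\int_{\mathbb R}1_{[0,1]}(ct+\Im\psi_\chi(x))\,dt$ and substitute $\chi\mapsto\chi e_t$. By (7) we get
$$c\gamma\int\!\!\int_{\mathbb C_0}1_{[0,1]}(\Im\psi_\chi(s))\,|f'_{\chi^c}(\psi_\chi(s))|^2|\psi_\chi'(s)|^2(\Re s)^r\,dA(s)\,d\chi .$$
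The change of variables $w=\psi_\chi(s)$ turns this into
$$c\gamma\int_{\Re w>0,\ 0\le\Im w\le1}\int|f'_{\chi^c}(w)|^2N_r(\chi,w)\,d\chi\,dA(w).$$
By (7), the inner integral does not depend on $\Im w$. ∎

### Proof of Theorem 2

For $L\ge1$ let $q_L=\lceil e^L\rceil$, so that $L\le\log q_L\le2L$. Set
$$\eta(L)=L^{a/2}\max_{R\in\mathcal P_L,\ \|R\|=1}\|C_\psi(q_L^{-s}R)\|_{-a}.$$
We prove that compactness, the condition $\eta(L)\to0$, and (1) are all equivalent. We shall use Taylor's formula in the following form: for $Q\in\mathcal P_L$ and $z\in\mathbb C$,
$$Q^*(\chi)=\sum_{k\ge0}\frac{(-z)^k}{k!}Q^{(k)}_\chi(z),\qquad\|Q^{(k)}\|\le L^k\|Q\|.\tag{10}$$

*Compactness implies $\eta(L)\to0$.* The functions $L^{a/2}q_L^{-s}R$ lie in the unit ball of $\mathcal D_{-a}$ and are supported on $n\ge e^L$. So they tend weakly to $0$.

*The condition $\eta(L)\to0$ implies (1).* Fix $K$ and put $L=K/\sigma$. Constants may depend on $K$, $a$ and $c$. Let $\tau$ be the measure $N_r(\chi,x)\,d\chi\,dx$ on $\mathbb T^\infty\times[\sigma/2,3\sigma/2]$.

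For $R\in\mathcal P_L$, the polynomial $q_L^{-s}R$ has a primitive $q_L^{-s}\tilde R$ with $\tilde R\in\mathcal P_L$ and $\|\tilde R\|\le\|R\|/L$. Apply Lemma 8 to this primitive. Since $q_L^{-2x}\ge e^{-6K}$ on the support of $\tau$, we get
$$\|R_{\chi^c}(x)\|_{L^2(\tau)}\le C\eta(L)\sigma^{1+a/2}\|R\|.$$
By (10) with $z=x$ and Minkowski's inequality,
$$\|Q^*(\chi^c)\|_{L^2(\tau)}\le Ce^{3K/2}\eta(L)\sigma^{1+a/2}\|Q\|\qquad(Q\in\mathcal P_L).$$
Now let $P\in\mathcal P_L$ be a unit vector. The submean inequality on the disc $|w-\sigma|<\sigma/2$, together with (7), gives
$$\int|P^*(\chi^c)|^2N_r(\chi,\sigma)\,d\chi\le\frac4{\pi\sigma^2}\int_{-\sigma/2}^{\sigma/2}\|P^*(\chi^ce_{-t})\|_{L^2(\tau)}^2\,dt\le C\eta(L)^2\sigma^r .$$

*Condition (1) implies compactness.* Fix $K,\varepsilon>0$. Choose $\delta$ such that $\mathcal M(x,K/x)\le\varepsilon x^r$ for $x<\delta$. Let $f$ be a polynomial supported on $n>e^{K/\delta}$.

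In Lemma 8, split $f'_{\chi^c}(x)$ into the terms with $\log n\le K/x$ and the remaining terms. The first part vanishes for $x\ge\delta$, and for $x<\delta$ we estimate it by $\mathcal M$. We estimate the second part by (9). Using (2), we obtain
$$\|C_\psi f\|_{-a}^2\le2c\Big(\varepsilon+\gamma\int_K^\infty x^re^{-2x}\,dx\Big)\|f\|_{-a}^2 .$$
Since $K$ and $\varepsilon$ are arbitrary, $\|C_\psi\|_e=0$. ∎

### Proof of Corollary 3

Let the primes be $p_1,\dots,p_d$, and let $P\in\mathcal P_{K/\sigma}$. With the other coordinates fixed, $P^*(\chi^c)$ is a trigonometric polynomial $T$ on $\mathbb T^d$ of degree $O(1/\sigma)$. Hence $T=T*W$, where $W$ is a product of de la Vallée Poussin kernels satisfying
$$|W(\theta)|\le C\prod_j\sigma^{-1}(1+|\theta_j|/\sigma)^{-2},\qquad \theta\in[-\pi,\pi]^d.$$
It follows that $|T|^2\le C|T|^2*|W|$ and $|W|*N_r(\cdot,\sigma)\le CA(\sigma)$. Integrating gives $\mathcal M(\sigma,K/\sigma)\le C_KA(\sigma)$.

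Conversely, let $Q$ have centre $\xi\in\mathbb T^d$. Put $n=\lfloor1/(c\sigma)\rfloor$ and
$$P(s)=\prod_{j=1}^dn^{-1/2}\sum_{k=0}^{n-1}\big(\bar\xi_j^{\,c}p_j^{-s}\big)^k .$$
This is a unit vector of $\mathcal P_{K/\sigma}$ for $K=\sum\log p_j$, and $|P^*(\chi^c)|^2\ge(n/4)^d$ on $Q$. So $A(\sigma)\le C\mathcal M(\sigma,K/\sigma)$ for small $\sigma$. ∎

## 5. Proof of Theorem 4

Let $\Pi_L$ be the orthogonal projection onto $\mathcal P_L$. Write $\sigma=1/L$ and $u(\chi)=\Re\varphi_\chi(\sigma)$. Norms of functions of $\chi$ are taken in $L^2(\mathbb T^\infty)$. All constants are independent of $L$.

**Noncompactness implies $\liminf L\lambda(L)<\infty$.** By Section 4, there are $\eta_0>0$, arbitrarily large $L$, and unit vectors $R\in\mathcal P_L$ such that $F=C_\psi(q_L^{-s}R)$ satisfies $L^a\|F\|_{-a}^2\ge\eta_0^2$. The series $F$ is supported on $n\ge e^L$, and $\|F\|\le1$.

Let $B\ge1$. If $a>0$, then $\eta_0^2\le\|\Pi_{BL}F\|^2+B^{-a}$. If $a=0$, the chain rule gives $\|F'\|\le3L\sup|\psi'|$, so $\eta_0^2\le\|\Pi_{BL}F\|^2+CB^{-2}$. In both cases we can fix $B$ such that $\|\Pi_{BL}F\|\ge\eta_0/2$.

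Put $g(\chi)=F_\chi(\sigma)$. Then $|g(\chi)|\le e^{-Lu(\chi)}|(C_\psi R)_\chi(\sigma)|$, and therefore
$$\int|g|^2u\,d\chi\le1/L .$$
Choose a Schwartz function $k$ such that $\hat k(y)=\int k(t)e^{-ity}dt$ equals $1$ on $[0,B]$ and $0$ on $[2B,\infty)$. The formula
$$P^*(\chi)=\int_{\mathbb R}k(t)\,g(\chi e_{\sigma t})\,dt$$
multiplies the $n$-th coefficient of $g$ by $\hat k(\sigma\log n)$. So it defines $P\in\mathcal P_{2BL}$ with $\|P\|\ge e^{-B}\eta_0/2$.

Harnack's inequality for $\Re\varphi_\chi$ on $\mathbb C_0$ gives
$$\Re\varphi_\chi\big(\sigma/(2B)\big)\le2B(4+t^2)\,u(\chi e_{\sigma t}).$$
By Minkowski's inequality, $\int|P^*|^2\,\Re\varphi_\chi(\sigma/(2B))\,d\chi\le C/L$. Thus $\lambda(2BL)\le C/L$.

**The condition $\liminf L\lambda(L)<\infty$ implies noncompactness.** For some $A$ and arbitrarily large $L$, there is a unit vector $P\in\mathcal P_L$ with $\int|P^*|^2Lu\,d\chi\le A$.

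We first localize the imaginary part of $\varphi$. For $y\in\mathbb R$ put
$$z_y(\chi)=1+L\varphi_\chi(\sigma)-iy,\qquad G_y(s)=\frac{P(s)}{(1+L\varphi(s+\sigma)-iy)^2}.$$
Then $G_y$ is a bounded Dirichlet series on $\mathbb C_{-\sigma/2}$, and $G_y^*=P^*/z_y^2$. The Schwarz–Pick lemma gives $|\varphi_\chi'(\sigma)|\le Lu\le|z_y|$. Hence
$$\sigma|(G_y')^*|\le\big(\sigma|(P')^*|+2|P^*|\big)|z_y|^{-2}.$$
We have $\int_{\mathbb R}|z_y|^{-2}dy\le\pi$ and $\int_{\mathbb R}|z_y|^{-4}dy=\frac\pi2(1+Lu)^{-3}$. Therefore
$$\int_{\mathbb R}\big(\|z_yG_y^*\|^2+\sigma^2\|G_y'\|^2\big)\,dy\le\frac{11\pi}2,\qquad\int_{\mathbb R}\|G_y\|^2\,dy\ge\frac\pi2(1+A)^{-3},$$
where the second bound uses Jensen's inequality. So there is a $y$ for which $G=G_y/\|G_y\|$ and $z=z_y$ satisfy
$$\|zG^*\|^2+\sigma^2\|G'\|^2\le11(1+A)^3=:(B/4)^2 .$$

Put $Q=\Pi_{BL}G$ and $\Omega=\{\chi:|z(\chi)|\le B\}$. Then $\|G-Q\|\le1/4$ and $\|1_{\Omega^c}G^*\|\le1/4$, so $\|1_\Omega Q^*\|\ge1/2$. Apply (10) at the point $\sigma z(\chi)$ and use Minkowski's inequality. This yields a unit vector $R\in\mathcal P_{BL}$ with
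$$\|1_\Omega R_\chi(\sigma z(\chi))\|\ge\tfrac12e^{-B^2}.$$

Since $c=1$, we have $\sigma z(\chi)=\psi_\chi(\sigma)-i\sigma y$. Let $F=C_\psi\big(q_{BL}^{-s}R(s-i\sigma y)\big)$. On $\Omega$ we have $|F_\chi(\sigma)|\ge e^{-2B^2}|R_\chi(\sigma z(\chi))|$. As $e^{-2x}\le Cx^{-a}$ for $x>0$, it follows that
$$\tfrac14e^{-6B^2}\le\int|F_\chi(\sigma)|^2\,d\chi\le CL^a\|F\|_{-a}^2\le C\eta(BL)^2 .$$
So $\eta$ does not tend to $0$, and $C_\psi$ is not compact. ∎

## 6. Proof of Theorem 5

If $\psi_\chi(s)=\sigma$, then
$$\sum_p\beta_p|1-\chi(p)p^{-s}|^2\le2\Re\varphi_\chi(s)\le2\sigma.\tag{11}$$
By Cauchy–Schwarz, $\varphi_\chi(s)=O(\sqrt\sigma)$. Hence $s=O(\sqrt\sigma)$ as $\sigma\downarrow0$, uniformly in $\chi$.

**(a)** If only finitely many $\beta_p$ are nonzero, then $\varphi$ is a polynomial, $\inf\Re\varphi=0$, and (B) fails. By the results quoted in Section 1, $C_\psi$ is not compact.

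Otherwise, fix any $J$ primes with $\beta_p>0$. By (11), for small $\sigma$ the function $N_r(\cdot,\sigma)$ vanishes outside the set where $|\arg\chi(p)|<\pi/c$ for these primes. Multiplying these $J$ coordinates by $c$-th roots of unity gives $c^J$ disjoint translates of that set, and leaves $P^*(\chi^c)$ unchanged. By (9), $\mathcal M(\sigma,L)\le c^{-J}\sigma^r$ for every $L$. Since $J$ is arbitrary, (1) holds.

**(b)** Suppose first that $\sum\beta_p\log p=\infty$. Fix $x>0$. For small $\sigma$ we have $\sigma\le x/2$, and all solutions of $\psi_\chi(s)=\sigma$ satisfy $|s|\le x$. Then (8) gives
$$\frac{N_1(\chi,\sigma)}\sigma\le\frac{16x}{\Re\psi_\chi(x)}\le\frac{16x}{\sum\beta_p(1-p^{-x})}.$$
The right side tends to $0$ with $x$. By (9), condition (1) holds.

Suppose now that $\sum\beta_p\log p<\infty$. Then $\varphi'$ is bounded, so Theorem 4 applies for all $a\geq0$. Moreover $\lambda(L)=\lambda_0(L)+O(1/L)$, where
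$$\lambda_0(L)=\min_{P\in\mathcal P_L,\ \|P\|=1}\ \frac12\sum_p\beta_p\|(1-p^{-s})P\|^2 .$$
It remains to show that $L\lambda_0(L)\to\infty$ if and only if $S(L)\to\infty$. Put $x_p=L^2\beta_p/\log p$, so that $LS(L)=\sum_p\min(x_p,x_p^{1/3})\log p$.

Let $P\in\mathcal P_L$ be a unit vector. For each $p$, write $P=\sum_{k\ge0}p^{-ks}h_k$, where the $h_k$ do not involve $p$. Put $h_{-1}=0$ and $d_p=\sum k\|h_k\|^2$. Then $\sum d_p\log p\le L$. Hardy's and Jensen's inequalities give
$$\|(1-p^{-s})P\|^2=\sum_{k\geq0}\|h_k-h_{k-1}\|^2\ge\frac14\sum_{k\geq0}\frac{\|h_k\|^2}{(k+1)^2}\ge\frac1{4(1+d_p)^2}.$$
Considering $d\le1$ and $d\ge1$ separately, one checks that
$$\frac{x}{8(1+d)^2}+d\ge\frac1{32}\min(x,x^{1/3})\qquad(x,d\ge0).$$
Summing with weights $\log p$ gives $L\lambda_0(L)+1\ge S(L)/32$.

Conversely, suppose that $S(L)\le A$ for some $A\ge1$ and arbitrarily large $L$. Let $d_p=\lfloor x_p^{1/3}\rfloor$, and let $P$ be the normalization of
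$$\prod_p\ \sum_{k=0}^{d_p}\sin\Big(\frac{\pi(k+1)}{d_p+2}\Big)p^{-ks}.$$
All but finitely many factors equal $1$, and
$$\tfrac12\|(1-p^{-s})P\|^2=1-\cos\frac\pi{d_p+2}\le\frac5{(1+d_p)^2}.$$
Both $d_p$ and $x_p/(1+d_p)^2$ are at most $\min(x_p,x_p^{1/3})$. Hence $P\in\mathcal P_{AL}$ and $\lambda_0(AL)\le5A/L$. This proves (b).

Finally, let $\beta_p=p^{-\alpha}$. If $\alpha<2$, define $Y$ by $Y^\alpha\log Y=L^2$. Chebyshev's estimates give $S(L)\ge L^{-1}\sum_{p\le Y}\log p\gtrsim Y/L\to\infty$. If $\alpha\ge2$, they give
$$LS(L)\lesssim\sum_{p\le L}(L/p)^{2/3}\log p+\sum_{p>L}(L/p)^2\log p\lesssim L .\qquad∎$$

## 7. Proof of Theorem 6

**Construction.** Fix a small $\varepsilon>0$ and let
$$E=\Big\{\varepsilon\sum_{k\ge1}d_k4^{-k}:\ d_k\in\{0,1\}\Big\}.$$
Let $\mu$ be the natural probability measure on this Cantor set. It is singular, and $\mu([t-h,t+h])\asymp h^{1/2}$ for $t\in E$ and $0<h\le1$. For $p\in\{2,3\}$ and $z\in\mathbb D$, define
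$$H_p(z)=\frac12\int\Big(\frac1{1-p^{it}z}+\frac1{(1-p^{it}z)^{3/4}}\Big)\,d\mu(t),\qquad\omega_p=1-\frac1{H_p}.$$

By Euler's beta integral, $(1-z)^{-3/4}$ is an average of the functions $(1-xz)^{-1}$ with $0<x<1$. Since $\Re(1-xz)^{-1}\ge(1+x)^{-1}$, we get
$$\Re H_p\ge\tfrac12\big(\tfrac12+2^{-3/4}\big)>\tfrac12 .$$
Hence $\omega_p$ maps $\mathbb D$ into itself, and $\omega_p(0)=0$.

Let $\delta_p(z)$ be the distance from $z$ to $\{p^{-it}:t\in E\}$. Summing over dyadic annuli gives $|H_p|\lesssim\delta_p^{-1/2}$. The inequality $\Re(1-z)^{-3/4}\ge\cos(3\pi/8)|1-z|^{-3/4}$ gives $\Re H_p\gtrsim\delta_p^{-1/4}$. Therefore
$$1-|\omega_p|^2=\frac{2\Re H_p-1}{|H_p|^2}\gtrsim\delta_p^{3/4}.\tag{12}$$

The function $\omega_p(z)/z$ omits $(-\infty,0]$, because at each point it is a product of two numbers with positive real part:

* If $\Re z<\cos\varepsilon$, take $1/H_p(z)$ and $(H_p(z)-1)/z$. The latter is an average of the numbers $x/(p^{-it}-xz)$ with $0<x\le1$ and $t\in E$, all of which have positive real part.
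* If $\Re z\ge\cos\varepsilon$, then $|1-p^{it}z|\le2\varepsilon$ for $t\in E$. So $\Re H_p(z)>2$ provided $\varepsilon$ is small. Take $1-1/H_p(z)$ and $1/z$.

Using the principal logarithm, define
$$\psi_p(s)=s-\frac{\operatorname{Log}\big(p^s\omega_p(p^{-s})\big)}{\log p},\qquad\psi=\frac{\psi_2+\psi_3}2 .$$
By the Schwarz lemma, $\psi=s+\varphi$ is a symbol. It involves only the primes $2$ and $3$, and $\Im\varphi$ is bounded.

**The operator is compact.** Write $\chi(p)=p^{-ix_p}$, with $x_2,x_3$ in a fixed bounded interval. Suppose that $\psi_\chi(s)=\sigma$. Then $\Im s$ is bounded, and
$$2\sigma=\sum_{p=2,3}\frac{-\log|\omega_p(\chi(p)p^{-s})|}{\log p}.$$
By (12), $\delta_p(\chi(p)p^{-s})\lesssim\sigma^{4/3}$ for both primes. Thus $x_p+\Im s$ lies within $O(\sigma^{4/3})$ of $E+(2\pi/\log p)\mathbb Z$. It follows that $x_2-x_3$ lies within $O(\sigma^{4/3})$ of a fixed finite union of translates of $E-E$.

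The set $E-E$ consists of the sums $\varepsilon\sum d_k4^{-k}$ with $d_k\in\{-1,0,1\}$. Its intersection with an interval of length $O(4^{-k})$ is therefore covered by $O(3^j)$ intervals of length $4^{-k-j}$. Take $4^{-k}\asymp\sigma$ and $4^{-j}\asymp\sigma^{1/3}$. By Fubini's theorem, the set where $N_1(\cdot,\sigma)>0$ has relative measure $O((3/4)^j)=o(1)$ in every square of side $\sigma$. By (9) and Corollary 3, $C_\psi$ is compact on $\mathcal H^2$.

**Condition (H) fails.** For $s\in\mathbb C_0$ near $iE$, the point $p^{-s}$ falls under the second case above. Hence
$$\psi_p(s)=-\frac{\operatorname{Log}(1-1/H_p(p^{-s}))}{\log p},\qquad\frac1{\psi_p(s)}=H_p(p^{-s})\log p+O(1).$$
The sets $\{w\in\mathbb C_0:\Re(1/w)\ge b\}$ are convex. Also $(1-p^{-v})^{-1}=1/(v\log p)+O(1)$ for small $v$. So, near $iE$,
$$\Re\frac1{\psi(s)}\ge\min_p\Re\frac1{\psi_p(s)}\ge\frac12\int\Re\frac1{s-it}\,d\mu(t)-C .$$
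Thus the boundary measure of the positive harmonic function $\Re(1/\psi)$ has a nonzero singular part.

Suppose that (H) holds. We obtain a contradiction by an argument of Cima and Matheson [CM]. For $y>0$, the function $\sqrt y/(\psi+y)$ lies in the classical Hardy space of $\mathbb C_0$, because $\Re\varphi\ge0$ and $\Im\varphi$ is bounded. The Littlewood–Paley identity and a change of variables give
$$\int_{\mathbb R}\frac{y\,dt}{|\psi(it)+y|^2}=4\int_{\mathbb C_0}\frac{N_1(1,yz)}{y\,|1+z|^4}\,dA(z).$$
By (H), (9) and dominated convergence, this tends to $0$ as $y\downarrow0$.

The bounded harmonic function $\Re\frac1{\psi+y}$ is the Poisson integral of its boundary values
$$\frac{\Re\psi}{|\psi+y|^2}+\frac y{|\psi+y|^2}.$$
As $y\downarrow0$, the first term increases and the second tends to $0$ in $L^1(\mathbb R)$. Hence $\Re(1/\psi)$ is the Poisson integral of a function. This contradicts the existence of a singular part, so (H) fails. ∎

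## References

[Ba] M. Bailleul, *Composition operators on weighted Bergman spaces of Dirichlet series*, J. Math. Anal. Appl. 426 (2015).

[BaB] M. Bailleul and O. F. Brevig, *Composition operators on Bohr–Bergman spaces of Dirichlet series*, Ann. Acad. Sci. Fenn. Math. 41 (2016).

[B1] F. Bayart, *Compact composition operators on a Hilbert space of Dirichlet series*, Illinois J. Math. 47 (2003).

[B2] F. Bayart, *Counting functions for Dirichlet series and compactness of composition operators*, arXiv:2112.05508.

[BB] F. Bayart and O. F. Brevig, *Compact composition operators with nonlinear symbols on the $H^2$ space of Dirichlet series*, Pacific J. Math. 291 (2017).

[Br] O. F. Brevig, *Sharp norm estimates for composition operators and Hilbert-type inequalities*, Bull. Lond. Math. Soc. 49 (2017).

[BP1] O. F. Brevig and K.-M. Perfekt, *A mean counting function for Dirichlet series and compact composition operators*, Adv. Math. 385 (2021).

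[BP2] O. F. Brevig and K.-M. Perfekt, *Orthogonal decomposition of composition operators on the $H^2$ space of Dirichlet series*, arXiv:2108.12787.

[CM] J. A. Cima and A. L. Matheson, *Essential norms of composition operators and Aleksandrov measures*, Pacific J. Math. 179 (1997).

[GH] J. Gordon and H. Hedenmalm, *The composition operators on the space of Dirichlet series with square summable coefficients*, Michigan Math. J. 46 (1999).

[K] A. Kouroupis, *Composition operators and generalized primes*, arXiv:2208.10170.

[KP] A. Kouroupis and K.-M. Perfekt, *Composition operators on weighted Hilbert spaces of Dirichlet series*, arXiv:2204.11566.

[S] J. H. Shapiro, *The essential norm of a composition operator*, Ann. of Math. 125 (1987).
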